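\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\mfq}{\mathfrak{q}}
\newcommand{\mfP}{\mathfrak{P}}
\newcommand{\Ch}[1]{\check{G}_{#1}[l]}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{$L$-series, inertia and isogenies}
\author{Claude}
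\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G40, 11G10, 11F80, 14K02}
\keywords{Twisted $L$-series, abelian varieties, isogenies, induced representations}

\begin{abstract}
By a theorem of Smit, an abelian variety of dimension $d$ over a number field is determined up to isogeny, together with its base field, by the family of its $L$-series twisted by the characters of a fixed prime order $l>2d$. We give a short proof. When a suitable twist of the Tate module is induced to $\Q$, one inertia group locates the module inside its induction, and the stabilizer of this subspace is the absolute Galois group of the base field. The argument yields the isogeny for every prime $l$, so quadratic twists suffice in all dimensions.
\end{abstract}

\maketitle

\section{Introduction}

By Faltings's isogeny theorem \cite{faltings}, the isogeny class of an abelian variety $A$ over a number field $K$ is determined by the action of the absolute Galois group $G_K$ on a rational Tate module of $A$. The $L$-series $L(A/K,s)$ sees less: it only records the representation of $G_\Q$ induced from this module. For $K=\Q$ nothing is lost, but in general one can recover neither $K$ nor the isogeny class. For instance, $A$ shares its $L$-series with its Galois conjugates and with its Weil restriction to $\Q$.

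Smit showed that twisting restores the missing information. Our purpose is to give a short proof of his main theorem \cite[Thm.~A]{smit}. For a prime $l$, write $\Ch{K}$ for the group of continuous characters $G_K\to\mu_l$. All abelian varieties are understood to have positive dimension.

\begin{theoremA}[Smit]\label{thm:A}
Consider abelian varieties $A/K$ and $A'/K'$ over number fields, a prime $l>2\dim A$, and an isomorphism of groups $\psi\colon\Ch{K}\to\Ch{K'}$ satisfying
\begin{equation}\label{eq:hyp}
L(A/K,\chi,s)=L(A'/K',\psi(\chi),s)\qquad\text{for all }\chi\in\Ch{K}.
\end{equation}
Then $\psi$ is induced by a field isomorphism $\sigma\colon K\to K'$ for which $A^\sigma$ and $A'$ are $K'$-isogenous.
\end{theoremA}

Smit also obtained the isogeny for elliptic curves and $l=2$, by a separate argument \cite[Thm.~B]{smit}. Our proof covers both results at once, and gives the following at no extra cost.

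\begin{theoremA}\label{thm:B}
Consider abelian varieties $A/K$ and $A'/K'$ over number fields, an arbitrary prime $l$, and an isomorphism of groups $\psi\colon\Ch{K}\to\Ch{K'}$ satisfying \eqref{eq:hyp}. Then $A^\sigma$ and $A'$ are $K'$-isogenous for some field isomorphism $\sigma\colon K\to K'$. If $l\nmid 2\dim A$, then $\sigma$ can be chosen to induce $\psi$.
\end{theoremA}

The proof has three steps. First, \eqref{eq:hyp} says that the twisted Tate modules become isomorphic when induced to $G_\Q$. Second, suppose that $\chi$ ramifies at exactly one prime over a totally split prime $p$ of good reduction. Then an inertia group at $p$ acts nontrivially on exactly one summand of the induced representation, and this summand gives back both $K$ and the twisted Tate module. Third, we remove the twist by varying $p$, using that there are only finitely many isomorphisms $K\to K'$.

The proof in \cite{smit} instead matches the primes of $K$ and $K'$ over almost every rational prime, by a double induction on the coefficients of the Euler factors. It then obtains $\sigma$ from the reconstruction theorem of the companion paper \cite{smitfields}, and for $l=2$ it also needs Serre's open image theorem and Deuring's criterion. None of this is used here. Apart from basic facts on Tate modules and representations, we rely only on the theorems of Chebotarev, Grunwald--Wang and Faltings, on which \cite{smit} relies as well.

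Two of our ideas come from earlier work. Recovering a number field from the induction of a character that singles out one prime over a totally split prime is the method of de Smit \cite[\S\S 9--10]{CdSLMS}. Pintonello \cite{pintonello} adapted it to quadratic characters, and Solomatin \cite{solomatin} recast it in terms of Clifford theory, where comparing stabilizers is the standard device. These works induce one-dimensional representations of finite image. Characters with prescribed ramification over $p$ appear in \cite[\S 3 and Lemma~4.2]{smit}, where they serve to compare degrees of Euler factors; Theorem~\ref{thm:one}(i) below is a form of that count. The two ideas fit together because inertia at a prime of good reduction acts trivially on the Tate module. For this reason we need no information about the image of Galois.

Section~\ref{sec:prelim} collects the standard results we use and contains the first step. Section~\ref{sec:one} contains the second step and Section~\ref{sec:all} the third.

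Two remarks at the end complement the theorems. The condition $l\nmid 2\dim A$ in Theorem~\ref{thm:B} is sharp (Remark~\ref{rem:sharp}). Moreover, Smit asks in \cite[\S 1]{smit} whether finitely many twists, or perhaps just one, can tell two non-isogenous abelian varieties apart. One twist, chosen in terms of the pair, is enough (Remark~\ref{rem:single}).

\section{Preliminaries}\label{sec:prelim}

Number fields are subfields of a fixed algebraic closure $\Qbar$, so that $G_K$ is an open subgroup of $G:=\Gal(\Qbar/\Q)$. Fix a prime $l$ and an embedding of $F:=\Q_l(\mu_l)$ into $\C$. Representations are continuous and finite-dimensional over $F$.

Let $\sigma\colon K\to K'$ be an isomorphism of number fields and extend it to $g\in G$, so that $G_{K'}=gG_Kg^{-1}$. For a representation $U$ of $G_K$, let $U^\sigma$ be the same space with $h\in G_{K'}$ acting as $g^{-1}hg$. Its isomorphism class does not depend on the choice of $g$. In particular $\chi^\sigma(h)=\chi(g^{-1}hg)$ for a character $\chi$, and $\sigma$ \emph{induces} $\psi$ if $\psi(\chi)=\chi^\sigma$ for all $\chi\in\Ch{K}$.

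\subsection{Dirichlet characters}
For $\chi\in\Ch{K}$ and a rational prime $p$, let $R_p(\chi)$ be the set of primes of $K$ over $p$ at which $\chi$ ramifies.

We use the Grunwald--Wang theorem \cite[Ch.~X, Thm.~5]{artintate} for prime exponent, where it has no exceptional case: given characters $G_{K_\mfp}\to\mu_l$ at finitely many primes $\mfp$ of $K$, some element of $\Ch{K}$ restricts to each of them.

\begin{lemma}\label{lem:GW}
If $p\equiv1\pmod l$ is totally split in $K$, then $\#R_p(\chi)=1$ for some $\chi\in\Ch{K}$.
\end{lemma}

\begin{proof}
Every completion of $K$ over $p$ is $\Q_p$. This field has a ramified character of order $l$, since $\Q_p(\mu_p)/\Q_p$ is totally ramified and cyclic of degree $p-1$. Prescribe this character at one prime over $p$ and the trivial character at the others.
\end{proof}

\subsection{Tate modules}
For an abelian variety $A/K$ of dimension $d$, put $V(A):=\Hom_{\Z_l}(T_lA,F)$. This representation of $G_K$ has dimension $2d$, and it is unramified at the primes of good reduction that do not divide $l$ \cite[Thm.~1]{serretate}. Applying an extension of $\sigma$ to torsion points shows that $V(A^\sigma)\cong V(A)^\sigma$.

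\begin{theorem}[{Faltings \cite[Satz~3 and Kor.~2 to Satz~4]{faltings}}]\label{thm:faltings}
The representation $V(A)$ is semisimple. If $B$ is an abelian variety over $K$ with $V(A)\cong V(B)$, then $A$ and $B$ are $K$-isogenous.
\end{theorem}

Faltings states this for $T_lA\otimes\Q_l$; dualizing and extending scalars to $F$ affect neither assertion.

\subsection{$L$-series and induced representations}
Write $V=V(A)$, and $V_\chi=V\otimes\chi$ for $\chi\in\Ch{K}$. The twisted $L$-series is the Dirichlet series
\[
L(A/K,\chi,s)=\prod_\mfp\det\bigl(1-N\mfp^{-s}\Frob_\mfp\mid V_\chi^{I_\mfp}\bigr)^{-1},
\]
where $I_\mfp$ is an inertia group and $\Frob_\mfp$ a geometric Frobenius element. The factors at $\mfp\mid l$ are defined using another auxiliary prime; they play no role in the proof.

Consider the induced representation
\[
W_\chi:=\Ind_{G_K}^{G}V_\chi=\bigoplus_{g\in G_K\backslash G}g^{-1}V_\chi .
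\]
We call the summands \emph{blocks}. The group $G$ permutes them, and the stabilizer of the block $g^{-1}V_\chi$ is $g^{-1}G_Kg$. For a second abelian variety $A'/K'$ and $\chi'\in\Ch{K'}$ we write $d'$, $V'$, $V'_{\chi'}$ and $W'_{\chi'}$. The following lemma is standard.

\begin{lemma}\label{lem:ind}
If $L(A/K,\chi,s)=L(A'/K',\chi',s)$, then $W_\chi\cong W'_{\chi'}$.
\end{lemma}

\begin{proof}
For all but finitely many primes $p$, the representation $W_\chi$ is unramified at $p$, and the blocks stabilized by $\Frob_p$ correspond to the primes of $K$ of norm $p$. For such $p$,
\[
\tr(\Frob_p\mid W_\chi)=\sum_{N\mfp=p}\tr(\Frob_\mfp\mid V_\chi),
\]
which is the coefficient of $p^{-s}$ in $L(A/K,\chi,s)$. The same holds for $W'_{\chi'}$. By the Chebotarev density theorem the Frobenius elements at these primes are dense in the quotient of $G$ acting on $W_\chi\oplus W'_{\chi'}$, so the two representations have the same trace.

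In characteristic zero, a semisimple representation is determined by its trace (see \cite[Ch.~I, \S 2.3]{serre}). To see that $W_\chi$ is semisimple, choose an open normal subgroup $H$ of $G$ contained in $G_K$. As $V_\chi$ is semisimple by Theorem~\ref{thm:faltings}, so is its restriction to the normal subgroup $H$. Hence every block, and therefore $W_\chi$, is semisimple over $H$. Averaging projections over the finite group $G/H$ gives semisimplicity over $G$. The same applies to $W'_{\chi'}$.
\end{proof}

\section{A twist ramified at one prime over $p$ determines the field}\label{sec:one}

Let $S$ be the set of primes $p\equiv 1\pmod l$ that are totally split in $K$ and $K'$, and over which $A$ and $A'$ have good reduction at every prime. It contains almost all primes that split completely in $KK'(\mu_l)$, so it is infinite. The goal of this section is the following theorem.

\begin{theorem}\label{thm:one}
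Let $p\in S$, and let $\chi\in\Ch{K}$ and $\chi'\in\Ch{K'}$ satisfy $L(A/K,\chi,s)=L(A'/K',\chi',s)$.
\begin{enumerate}
\item[(i)] We have $d\cdot\#R_p(\chi)=d'\cdot\#R_p(\chi')$.
\item[(ii)] Suppose that $R_p(\chi)=\{\mfp\}$ and $R_p(\chi')=\{\mfq\}$. Choose a prime $\mfP$ of $\Qbar$ over $\mfp$, and $g\in G$ such that $g\mfP$ lies over $\mfq$. Then $g$ restricts to an isomorphism $\sigma\colon K\to K'$, and $(V_\chi)^\sigma\cong V'_{\chi'}$.
\end{enumerate}
\end{theorem}

An element $g$ as in (ii) exists because $G$ acts transitively on the primes of $\Qbar$ over $p$. Note that its choice involves only $\mfp$ and $\mfq$, and not the characters.

Let $\mfP$ be any prime of $\Qbar$ over $p\in S$, and let $I\subset G$ be its inertia group. For a representation $W$ of $G$, let $[I,W]$ be the span of the vectors $\tau w-w$ with $\tau\in I$ and $w\in W$.

\begin{lemma}\label{lem:blocks}
The rule $g^{-1}V_\chi\mapsto g\mfP\cap K$ is a bijection from the blocks of $W_\chi$ to the primes of $K$ over $p$. The subspace $[I,W_\chi]$ is the sum of the blocks that correspond to the primes in $R_p(\chi)$.
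\end{lemma}

\begin{proof}
The prime $g\mfP\cap K$ depends only on the coset $G_Kg$, and every prime of $K$ over $p$ has this form. Since $p$ is totally split, both sets have $[K:\Q]$ elements, so the map is bijective.

The inertia group of $g\mfP$ is $gIg^{-1}$. As $p$ is unramified in $K$, this group lies in $G_K$ and is an inertia group of $K$ at $g\mfP\cap K$. It acts trivially on $V$, because $A$ has good reduction there and $p\neq l$. Hence, for $\tau\in I$ and $v\in V_\chi$,
\[
\tau\,g^{-1}v=g^{-1}(g\tau g^{-1})v=\chi(g\tau g^{-1})\,g^{-1}v .
\]
So $I$ acts on each block by scalars, and the action on $g^{-1}V_\chi$ is nontrivial exactly when $\chi$ ramifies at $g\mfP\cap K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Lemma~\ref{lem:ind} gives a $G$-isomorphism $f\colon W_\chi\to W'_{\chi'}$, which necessarily maps $[I,W_\chi]$ onto $[I,W'_{\chi'}]$. By Lemma~\ref{lem:blocks} these spaces have dimensions $2d\cdot\#R_p(\chi)$ and $2d'\cdot\#R_p(\chi')$. This proves (i).

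In the situation of (ii), Lemma~\ref{lem:blocks} shows that each of the two spaces is a single block, and we obtain
\[
f(V_\chi)=g^{-1}V'_{\chi'} .
\]
As $f$ is a $G$-isomorphism, these blocks have the same stabilizer. Thus $G_K=g^{-1}G_{K'}g$, which means that $gK=K'$. Finally, $u(v):=gf(v)$ defines a linear bijection $V_\chi\to V'_{\chi'}$ with $u(g^{-1}hg\,v)=h\,u(v)$ for all $h\in G_{K'}$. This is an isomorphism $(V_\chi)^\sigma\to V'_{\chi'}$.
\end{proof}

\section{Isomorphisms of character groups that preserve $L$-series}\label{sec:all}

We now pass from one twist to all of them, and deduce Theorems~\ref{thm:A} and~\ref{thm:B}. The prime $l$ is still arbitrary.

\begin{proposition}\label{prop:all}
Let $\psi\colon\Ch{K}\to\Ch{K'}$ be an isomorphism of groups satisfying \eqref{eq:hyp}. Then there is an isomorphism $\sigma\colon K\to K'$ such that $(V_\chi)^\sigma\cong V'_{\psi(\chi)}$ for all $\chi\in\Ch{K}$.
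\end{proposition}

\begin{proof}
The statement is symmetric in $A/K$ and $A'/K'$, so we may assume that $d\le d'$.

For $p\in S$, Lemma~\ref{lem:GW} provides $\chi_p\in\Ch{K}$ such that $R_p(\chi_p)$ consists of one prime $\mfp$. By Theorem~\ref{thm:one}(i) we have $d=d'\cdot\#R_p(\psi(\chi_p))$. Since $0<d\le d'$, the set $R_p(\psi(\chi_p))$ consists of one prime $\mfq$. If $\eta\in\Ch{K}$ is unramified over $p$, then so is $\psi(\eta)$, again by Theorem~\ref{thm:one}(i). As $\psi$ is multiplicative, it follows that $R_p(\chi_p\eta)=\{\mfp\}$ and $R_p(\psi(\chi_p\eta))=\{\mfq\}$. Theorem~\ref{thm:one}(ii) therefore gives an isomorphism $\sigma_p\colon K\to K'$, independent of $\eta$, such that
\begin{equation}\label{eq:coset}
(V_{\chi_p\eta})^{\sigma_p}\cong V'_{\psi(\chi_p\eta)}\qquad\text{for all $\eta\in\Ch{K}$ unramified over $p$.}
\end{equation}

There are only finitely many isomorphisms $K\to K'$, so one of them, say $\sigma$, equals $\sigma_p$ for all $p$ in an infinite subset $S_0\subseteq S$. Define a homomorphism $\delta\colon\Ch{K}\to\Ch{K'}$ by $\delta(\chi)=\chi^\sigma\psi(\chi)^{-1}$. We must show that $V^\sigma\otimes\delta(\chi)\cong V'$ for all $\chi$. By \eqref{eq:coset} this holds for $\chi=\chi_p\eta$ whenever $p\in S_0$ and $\eta$ is unramified over $p$, and in particular for $\chi=\chi_p$.

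An arbitrary $\eta\in\Ch{K}$ ramifies at only finitely many primes, so it is unramified over some $p\in S_0$. Using this $p$, we find
\begin{equation}\label{eq:self}
V'\otimes\delta(\eta)\cong V^\sigma\otimes\delta(\chi_p)\otimes\delta(\eta)=V^\sigma\otimes\delta(\chi_p\eta)\cong V' .
\end{equation}
Thus $V'\otimes\delta(\eta)\cong V'$ for every $\eta\in\Ch{K}$. For any $\chi\in\Ch{K}$ and any $p\in S_0$ we conclude that
\[
V^\sigma\otimes\delta(\chi)=V^\sigma\otimes\delta(\chi_p)\otimes\delta(\chi_p^{-1}\chi)\cong V'\otimes\delta(\chi_p^{-1}\chi)\cong V' .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B}]
Take $\sigma$ as in Proposition~\ref{prop:all}. The trivial character gives $V^\sigma\cong V'$, so $d=d'$, and $A^\sigma$ and $A'$ are $K'$-isogenous by Theorem~\ref{thm:faltings}. For general $\chi$, take determinants in $(V_\chi)^\sigma\cong V'_{\psi(\chi)}$ and cancel $\det V^\sigma=\det V'$. This leaves
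\[
(\chi^\sigma)^{2d}=\psi(\chi)^{2d}.
\]
If $l\nmid 2d$, and in particular if $l>2d$, it follows that $\psi(\chi)=\chi^\sigma$.
\end{proof}

We close with the two remarks announced in the introduction.

\begin{remark}\label{rem:sharp}
Whenever $l\mid 2d$, there is an example of dimension $d$ in which $\psi$ is not induced by a field isomorphism; for $d=1$ this is \cite[Rmk.~5.3]{smit}. If $l=2$, let $A=E^d$, where $E/\Q$ is an elliptic curve with complex multiplication by a quadratic field $M$. If $l$ is odd, let $M/\Q$ be cyclic of degree $l$, and let $A$ be the Weil restriction to $\Q$ of an abelian variety of dimension $d/l$ over $M$. In both cases the Tate modules of $A$ are, after extension of scalars, induced from $G_M$. They are therefore unchanged by twisting with a nontrivial character $\varepsilon$ of $\Gal(M/\Q)$. Choose a nonzero homomorphism $\lambda\colon\Ch{\Q}\to\Z/l\Z$ with $\lambda(\varepsilon)=0$. Then $\psi(\chi)=\chi\varepsilon^{\lambda(\chi)}$ is a nontrivial automorphism of $\Ch{\Q}$ that satisfies \eqref{eq:hyp} with $A'=A$.

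On the other hand, if all endomorphisms of $A_{\Qbar}$ are defined over $K$, then $\sigma$ induces $\psi$ for every $l$, as Smit observed for elliptic curves. Indeed, all endomorphisms of $A'_{\Qbar}$ are then defined over $K'$. By \cite[Satz~4]{faltings}, a linear map $V'\to V'$ that commutes with an open subgroup of $G_{K'}$ is a linear combination of such endomorphisms, and so it commutes with all of $G_{K'}$. The isomorphism $V'\otimes\delta(\eta)\cong V'$ in \eqref{eq:self} is such a map, since it commutes with the kernel of $\delta(\eta)$. This forces $\delta(\eta)=1$.
\end{remark}

\begin{remark}\label{rem:single}
Given $A/K$ and $A'/K'$, labelled so that $d\le d'$, choose a prime $l\nmid 2d$, a prime $p\in S$, and $\chi\in\Ch{K}$ with $\#R_p(\chi)=1$. Suppose only that $L(A/K,\chi,s)=L(A'/K',\chi',s)$ for some $\chi'\in\Ch{K'}$. By Theorem~\ref{thm:one} we have $d=d'$ and $(V_\chi)^\sigma\cong V'_{\chi'}$ for some $\sigma\colon K\to K'$. The Weil pairing shows that $\det V^\sigma$ and $\det V'$ both equal the $(-d)$th power of the cyclotomic character, so taking determinants gives $\chi^\sigma=\chi'$. Hence $V^\sigma\cong V'$, and $A^\sigma$ and $A'$ are $K'$-isogenous. In other words, if no isomorphism $K\to K'$ makes $A$ and $A'$ isogenous, then the single series $L(A/K,\chi,s)$ differs from $L(A'/K',\chi',s)$ for every $\chi'\in\Ch{K'}$.
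\end{remark}

\end{document}
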